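\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper,left=20mm,right=20mm,top=30mm,bottom=25mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\ld}{\operatorname{ld}}
\newcommand{\lra}{\longrightarrow}

\title[A determinantal approach to secant varieties]{A determinantal approach to the Hilbert polynomials\\ of the first and second secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
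We give a short proof of the theorems of Choi and Park on the cohomology of symmetric powers of tautological bundles on Hilbert schemes of two and three points, and on the Hilbert polynomials of the corresponding secant varieties. The proof rests on the multiplication table of a cubic algebra and on Nadel vanishing. It assumes no earlier theorem about secant varieties, and it covers the whole effective range stated by Choi and Park.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Fix a smooth complex projective variety $X$ of dimension $n\geq 1$ and a very ample line bundle $L$ on it, and put $V:=H^0(X,L)$. Write $\sigma_k\subseteq \PP V$ for the closure of the union of the spans of $k$ points of $X$. Thus $\sigma_1=X$, while $\sigma_2=\Sigma_1$ and $\sigma_3=\Sigma_2$ are the first and second secant varieties. Forms of degree $\ell$ on $\sigma_k$ give sections of $S^\ell E_{k,L}$, where $E_{k,L}$ is the tautological bundle on the Hilbert scheme $X^{[k]}$. For $k=2,3$ and sufficiently positive $L$, Choi and Park \cite{CP1} determined the cohomology of $S^\ell E_{k,L}$ and the Hilbert polynomial $P_{\sigma_k}$. We reprove both results under the hypothesis
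\begin{equation}\tag{$*_k$}
L=\omega_X\otimes H^{k(n+1)}\otimes L' \quad\text{with $H$ very ample and $L'$ nef.}
\end{equation}
Every sufficiently positive line bundle satisfies $(*_k)$, which is exactly the effective range of \cite[Remark 2.3]{CP1}.

\begin{thm}[{\cite[Theorem 1.1]{CP1}}]\label{thm:main1}
Let $k=2$ or $3$, suppose $(*_k)$, and let $\ell\geq 1$. Then $H^0(X^{[k]},S^\ell E_{k,L})=H^0(\sigma_k,\cO_{\sigma_k}(\ell))$, and the groups in degree $i\geq 1$ are as follows.
\begin{enumerate}
\item For $k=2$, $\ H^i(X^{[2]},S^\ell E_{2,L})\cong H^i(\cO_X)\otimes H^0(L^\ell)$.
\item For $k=3$, $\ H^i(X^{[3]},S^\ell E_{3,L})\cong \big(H^i(\cO_X)\otimes H^0(\cO_{\sigma_2}(\ell))\big)\oplus\big((H^i(\cO_{X^{[2]}})/H^i(\cO_X))\otimes H^0(L^\ell)\big)$.
\end{enumerate}
In particular, the first group is zero for $i>n$. The second is $H^i(\cO_{X^{[2]}})\otimes H^0(L^\ell)$ for $i>n$ and zero for $i>2n$.
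\end{thm}

For curves, this theorem and the computation of the Hilbert polynomial are due to Ein, Niu and Park \cite{ENP2}; for related results on surfaces, see Scala \cite{Scala}. The Hilbert polynomials are expressed through $\Gamma:=\sum_{p=1}^n(-1)^ph^p(\cO_X)$ and
\[
l(a):=\chi(L^a),\qquad s_1(a,b):=\chi(S^a\Omega_X\otimes L^b),\qquad s_2(a,b,c):=\chi(S^a\Omega_X\otimes S^b\Omega_X\otimes L^c).
\]
Two abbreviations keep the formulas short:
\begin{align*}
\Phi_j(a,b,d)&:=s_1(j,a)\,l(b)-\sum_{q=0}^{d-1}s_2(j,q,a+b)-\sum_{p=1}^{j}s_2(j-p,d+2p-1,a+b),\\
\Psi(e,b)&:=P_{\sigma_2}(e)+\Gamma\, l(e)-\sum_{t=0}^{b-1}\Phi_0(e-t,t,2t).
\end{align*}
Note that $\Phi_0(a,b,d)=l(a)l(b)-\sum_{q=0}^{d-1}s_1(q,a+b)$.

\begin{thm}[{\cite[Theorem 1.2]{CP1}}]\label{thm:main2}
Let $k=2$ or $3$ and suppose $(*_k)$. For every $\ell\in\mathbb{Z}$,
\[
P_{\sigma_k}(\ell)=\sum_{m=0}^{kn+k-1}P_{\sigma_k}(km+k-1)\prod_{\substack{t=0\\ t\neq m}}^{kn+k-1}\frac{\ell-kt-k+1}{km-kt},
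\]
and the value at $e=km+k-1$, for $m\geq 0$, is given by
\begin{enumerate}
\item $\displaystyle P_{\sigma_2}(e)=l(e)+\sum_{i=1}^m\Phi_0(e-i,i,2i)$;
\item $\begin{aligned}[t]
P_{\sigma_3}(e)={}&P_{\sigma_2}(e)+\sum_{i=1}^m\Big(\Psi(e-i,i+1)\,l(i)+\Psi(2i,i)\,l(e-2i)\Big)\\
&-\sum_{i=1}^m\sum_{j=0}^{2i-1}\Big(\Phi_j(e-i,i,2i)+\sum_{h=0}^{3m-3i}\Phi_j(e-i-h-1,\,h+i+1,\,h+2i+2)\Big).
\end{aligned}$
\end{enumerate}
\end{thm}

Expanding $\Phi$ and $\Psi$ gives the formulas of \cite{CP1} term by term, with some sums read in reverse order. (The indices in the definition of $\Gamma$ are misprinted in the introduction of \cite{CP1}; ours is the definition used in its proof.)

The proof in \cite{CP1} starts from theorems of Choi, Lacini, Park and Sheridan \cite{CLPS}, which extend \cite{CS, ENP1, Ullery}: the normality of $\sigma_k$, the vanishing of its higher cohomology, and a Du Bois-type condition. It then computes the higher direct images of the structure sheaf under the resolution $\PP(E_{k,L})\to\sigma_k$. The range $(*_k)$ needs the sequel \cite{CP2}, which relies on the fact that the nested Hilbert schemes $X^{[1,2,3]}$ and $X^{[1,2,3,4]}$ have Gorenstein canonical singularities.

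We use none of these results. Instead we write the boundary divisor of $\PP(E_{k,L})$ as a $k\times k$ determinant. For $k=3$ this is one explicit polynomial in seven variables, independent of $X$, and it has a squarefree initial term. It follows that the ideal of the universal family is a multiplier ideal (Section \ref{sec:prelim}). Nadel's theorem then gives vanishing and projective normality in all degrees at once, and the higher cohomology is read off from one short exact sequence (Section \ref{sec:coh}). The same sequence yields the Hilbert polynomials (Section \ref{sec:hilb}).

Several ingredients are borrowed. Deducing projective normality from vanishing for an ideal sheaf is the method of \cite{BEL}, and the induction on $k$ through the boundary divisor comes from \cite{ENP1, CLPS}. That this divisor is semi-log canonical was shown by other means in \cite{CP2}, where the line bundle $\det E_{k,H^k}$ plays the same role as here. The exact sequence of Proposition \ref{prop:seq} and the injectivity argument that follows it have counterparts in \cite{CP1}. Section \ref{sec:hilb} is a condensed form of the computation of Choi and Park.

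\section{Preliminaries}\label{sec:prelim}

\noindent Throughout, $1\leq k\leq 3$. Projective bundles parametrize rank one quotients, and negative symmetric powers are zero.

\subsection{Hilbert schemes of points}
The facts in the next two paragraphs are standard; see \cite{Cheah} and \cite[Sections 1 and 2]{CLPS}. The variety $X^{[k]}$ is smooth of dimension $kn$. Let $\cZ_k\subseteq X\times X^{[k]}$ be the universal family. Pulling a line bundle $M$ back from $X$ to $\cZ_k$ and pushing it down to $X^{[k]}$ gives the rank $k$ bundle $E_{k,M}$. Put
\[
E_k:=E_{k,L},\qquad \cA_k:=E_{k,\cO_X},\qquad \cO(-\delta):=\det\cA_k,\qquad A_k:=\det \cA_k\otimes\det E_k.
\]
Let $T_M$ be the line bundle obtained by descending $M^{\boxtimes k}$ to the symmetric product and pulling it back to $X^{[k]}$. It is nef if $M$ is, and its sections are the symmetric sections of $M^{\boxtimes k}$. One has $\det E_{k,M}=T_M(-\delta)$ and $\omega_{X^{[k]}}=T_{\omega_X}((n-2)\delta)$.

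For $k\geq 2$, the smooth variety $X^{[k-1,k]}$ of pairs $\eta\subset\xi$ has maps $\tau$, $\rho$, $\res$ recording $\eta$, $\xi$ and the residual point. The map $(\res,\tau)$ is the blow-up of $X\times X^{[k-1]}$ along the smooth subvariety $\cZ_{k-1}$. If $F$ is its exceptional divisor, then
\begin{equation}\label{eq:nested}
0\lra \res^*M(-F)\lra\rho^*E_{k,M}\lra\tau^*E_{k-1,M}\lra 0
\end{equation}
is exact, so $\rho^*A_k=\res^*L\otimes\tau^*A_{k-1}(-2F)$. For a vector bundle $\cF$ on $X^{[k-1]}$, the K\"unneth formula gives
\begin{equation}\label{eq:kunneth}
H^*(X^{[k-1,k]},\res^*M\otimes\tau^*\cF)=H^*(X,M)\otimes H^*(X^{[k-1]},\cF).
\end{equation}
For $k=2$, the map $(\res,\rho)$ identifies $X^{[1,2]}$ with $\cZ_2$, and $\rho$ is the quotient by the involution exchanging $\res$ and $\tau$, ramified along $F$. Hence $H^i(\cO_{X^{[2]}})=H^i(\cO_{X^2})^{\mathfrak{S}_2}$, which contains $H^i(\cO_X)$ by $\alpha\mapsto\alpha\otimes1+1\otimes\alpha$.

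For $k=3$ we use the classical normal form of a cubic algebra, due to Delone and Faddeev (see \cite{GL, Miranda}). Let $U:=\cA_3/\cO$. A local frame of $U$ has a unique lift $x,y\in\cA_3$ with $xy\in\cO$, and associativity says precisely that the multiplication table has the form
\begin{equation}\label{eq:table}
xy=ad,\qquad x^2=bx+ay-ac,\qquad y^2=dx+cy-bd,
\end{equation}
with no condition on $a,b,c,d$. The resulting map from the frame bundle of $U$ to $\mathbb{A}^4$ is smooth. Indeed, as $X$ is smooth, an embedding of a finite scheme in $X$ extends along any infinitesimal deformation of that scheme.

The next lemma describes $X^{[2,3]}$ as the small resolution of a triple cover studied in \cite{FS}. Write $\cO(1)$ for the quotient line bundle $\tau^*(\cA_2/\cO)$ of $\rho^*U$.

\begin{lem}\label{lem:cubic}
The following hold for $\rho\colon X^{[2,3]}\to X^{[3]}$.
\begin{enumerate}
\item $R^j\rho_*\cO(i)=0$ for $j>0$ and $i\geq0$, and $S^iU\to\rho_*\cO(i)$ is surjective for $i\geq 2$.
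\item $\cZ_3$ is normal, and it is smooth wherever $(a,b,c,d)\neq 0$.
\item $R\rho_*\res^*M=E_{3,M}$ for every line bundle $M$ on $X$.
\end{enumerate}
\end{lem}

\begin{proof}
$(1)$ We claim that $X^{[2,3]}\to\PP(U)$ is an isomorphism onto the divisor of the binary cubic form $f\mapsto 1\wedge f\wedge f^2$. Take a point of $\PP(U)$ with values in a local ring $R$, and choose the frame so that $x$ spans its kernel. The points of $X^{[2,3]}$ above it are the submodules $R(x+\lambda)$ which are ideals. Since $y(x+\lambda)=ad+\lambda y$, we need $\lambda=0$. By \eqref{eq:table}, $Rx$ is an ideal exactly when $a=0$, that is, when $1\wedge x\wedge x^2=0$. This proves the claim. Locally over $X^{[3]}$ we therefore have a sequence $0\to\cO_{\PP(U)}(i-3)\to\cO_{\PP(U)}(i)\to\cO(i)\to0$, and $(1)$ follows from the cohomology of $\PP^1$.

\smallskip\noindent
$(2)$ The equations \eqref{eq:table} are the $2\times2$ minors of $\left(\begin{smallmatrix}x&d&y-c\\ a&y&x-b\end{smallmatrix}\right)$. So, up to smooth morphisms, $\cZ_3$ is the affine cone over $\PP^1\times\PP^2$. This cone is normal, and smooth away from its vertex.

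\smallskip\noindent
$(3)$ The map $(\res,\rho)\colon X^{[2,3]}\to\cZ_3$ is birational, and $\cZ_3$ is finite over $X^{[3]}$. By $(1)$ and $(2)$, the derived direct image of $\cO$ under this map is $\cO_{\cZ_3}$. Now apply the projection formula.
\end{proof}

\subsection{Multiplier ideals}
Let $W$ be a smooth variety with an effective $\mathbb{Q}$-divisor $\Delta$ and an ideal sheaf $\fa$. Write $\ld(\nu)>0$ for the log discrepancy of a divisorial valuation $\nu$ over $W$. The pair $(W,\Delta)$ is \emph{log canonical} if $\ld(\nu)\geq\nu(\Delta)$ for all $\nu$. The multiplier ideal $\cJ(\Delta,\fa^n)$ consists of the local functions $f$ with $\nu(f)+\ld(\nu)>\nu(\Delta)+n\,\nu(\fa)$ for all $\nu$. We quote two general results.

\smallskip\noindent
\emph{Nadel vanishing} \cite[Sections 9.2 and 9.4]{Laz}. Suppose that $W$ is projective, that $\fa\otimes\cO(M)$ is globally generated, and that $\Lambda$ is an integral divisor with $\Lambda-K_W-\Delta-nM$ ample. Then $H^i(W,\cO(\Lambda)\otimes\cJ(\Delta,\fa^n))=0$ for $i>0$.

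\smallskip\noindent
\emph{Initial terms.} Give the variables nonnegative integer weights. If the part of lowest weight of a convergent power series is a squarefree monomial, then the divisor of the series is log canonical near the origin. This follows from the semicontinuity of log canonical thresholds \cite[Section 3]{DK}, since rescaling the variables degenerates the series to the monomial.

\subsection{Secant varieties}
Let $\pi\colon B=B^k:=\PP(E_k)\to X^{[k]}$, with tautological divisor $\Theta$. A point of $B$ is a scheme $\xi$ together with a nonzero functional $\varphi$ on $H^0(L|_\xi)$, up to scale. When $E_k$ is globally generated, $V$ maps $B$ onto $\sigma_k$.

Multiplication gives a bilinear form $\pi^*\cA_k\otimes\pi^*E_k\to\cO(\Theta)$, namely $(f,g)\mapsto\varphi(fg)$. Let $D=D_k$ be its determinant and $Z$ the divisor of $D$. Then $\cO(Z)=\cO(k\Theta)\otimes\pi^*A_k^{-1}$. For $\ell\geq 1$, multiplication by $D$ embeds
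\[
G_{k,\ell}:=\pi_*\cO(\ell\Theta-Z)=S^{\ell-k}E_k\otimes A_k
\]
in $S^\ell E_k$. In local computations over $X^{[k]}$ we trivialize $L$ along $\cZ_k$, so that $E_k=\cA_k$.

For $k=1$, the divisor $Z$ is empty and $G_{1,\ell}=L^\ell$. For $k=2$, in a basis $1,x$ we have $D=\varphi(1)\varphi(x^2)-\varphi(x)^2$, which is the equation of $\xi$ in its span. So $Z\cong\cZ_2$ is smooth, and there is an exact sequence
\begin{equation}\label{eq:two}
0\lra G_{2,\ell}\lra S^\ell E_2\lra E_{2,L^\ell}\lra0.
\end{equation}
For $k=3$, put $(u,v,w):=(\varphi(1),\varphi(x),\varphi(y))$. Then \eqref{eq:table} gives
\begin{equation}\label{eq:det}
D=\det\begin{pmatrix}u&v&w\\ v&bv+aw-acu&adu\\ w&adu&dv+cw-bdu\end{pmatrix}\equiv bcuvw-cv^2w-bvw^2\pmod{a,d}.
\end{equation}

\begin{lem}\label{lem:lc}
The pair $(B,Z)$ is log canonical. For $k\geq2$, the kernel of the restriction map $r\colon S^\ell E_k\to\rho_*\tau^*S^\ell E_{k-1}$ is $G_{k,\ell}$.
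\end{lem}

\begin{proof}
The first assertion is clear for $k\leq 2$. For $k=3$, the map to $\mathbb{A}^4$ is smooth, so it suffices to treat the polynomial \eqref{eq:det} on $\mathbb{A}^7$. Give $b,c,u$ weight $0$, give $v,w$ weight $1$, and give $a,d$ weight $3$. The initial term is $bcuvw$, so the divisor of $D$ is log canonical near the origin. As $D$ is homogeneous both in $u,v,w$ and in $a,b,c,d,v,w$, its divisor is log canonical everywhere.

In particular $Z$ is reduced. The radical of the form $\varphi(fg)$ is the largest ideal of $\cO_\xi$ killed by $\varphi$, and every nonzero ideal contains one of length one. So $Z$ consists of the points at which $\varphi$ factors through a subscheme of length $k-1$. That is, $Z$ is the image of $\PP(\tau^*E_{k-1})\to B$, which gives the second assertion.
\end{proof}

\begin{lem}\label{lem:mult}
Let $\fa$ be the ideal of $\cZ_k\times_{X^{[k]}}B$ in $X\times B$, and write $Z$ also for $X\times Z$. Then $\cJ((1-\varepsilon)Z,\fa^n)=\fa$ for every rational $0<\varepsilon<1$.
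\end{lem}

\begin{proof}
We first show that every divisorial valuation over $X\times B$ satisfies
\begin{equation}\label{eq:ineq}
\ld(\nu)\geq\nu(Z)+(n-1)\,\nu(\fa).
\end{equation}
Take a log resolution $\beta\colon B'\to B$ of $Z$, and write $K_{B'}+Z'=\beta^*(K_B+Z)$. We may check \eqref{eq:ineq} locally on $X\times B'$, with $Z'$ in place of $Z$. Fix a point $(p,b')$, with $b'$ lying over $\xi$. By Lemma \ref{lem:lc}, there are coordinates $t_1,\dots,t_s$ at $b'$ with $Z'\leq\operatorname{div}(t_1\cdots t_s)$. Since $\xi$ has length at most three, its ideal in suitable coordinates at $p$ is
\[
(z_1^e,z_2,\dots,z_n)\ \text{ with } e\geq 0,\qquad\text{or}\qquad(z_1^2,z_1z_2,z_2^2,z_3,\dots,z_n).
\]
The $(n-1)$-st power of this ideal contains $z_2\cdots z_n$ or $z_1z_2\cdots z_n$, respectively. Lift that monomial to a local section $f(z,t)$ of $\fa^{n-1}\cO_{X\times B'}$. With weight $0$ on $z$ and weight $1$ on $t$, the initial term of $f\,t_1\cdots t_s$ is the squarefree monomial $f(z,0)\,t_1\cdots t_s$. So the divisor of $f\,t_1\cdots t_s$ is log canonical, and \eqref{eq:ineq} follows.

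We deduce that $\ld(\nu)>(1-\varepsilon)\nu(Z)+(n-1)\nu(\fa)$. This is immediate if $\nu(Z)>0$. Otherwise the center of $\nu$ meets the complement of $Z$. There $\fa$ defines a smooth subvariety of codimension $n$; for $k=3$ this holds by Lemma \ref{lem:cubic}(2), because $D$ vanishes when $a=b=c=d=0$. Hence $\ld(\nu)\geq n\,\nu(\fa)$, and the strict inequality holds again.

The strict inequality gives $\fa\subseteq\cJ((1-\varepsilon)Z,\fa^n)$. Conversely, $\fa$ defines a reduced subvariety of codimension $n$. Blowing up its generic point gives a valuation with $\ld(\nu)=n$ and $\nu(\fa)=1$, so the multiplier ideal vanishes on this subvariety.
\end{proof}

\section{Cohomology groups of symmetric powers}\label{sec:coh}

\noindent From now on we assume $(*_k)$, which implies $(*_j)$ for $j\leq k$. Theorem \ref{thm:main1} will follow from two propositions, one on the subsheaf $G_{k,\ell}$ and one on the quotient by it.

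We record the positivity that is available. A scheme $\xi$ of length $k$ in projective space is $k$-regular, so it imposes independent conditions on $H^{k-1}$ and is cut out by sections of $H^k$. This has three consequences.
\begin{itemize}
\item $E_k$ is globally generated, so $\Theta$ is nef. Indeed, $\omega_X\otimes H^{n+1}\otimes L'$ is globally generated by Kodaira vanishing and regularity, so $L$ is the product of $H^{k-1}$ and a globally generated line bundle.
\item $N:=\det E_{k,H^k}$ is ample, because the map from $X^{[k]}$ to the Grassmannian of quotients of $H^0(H^k)$ is injective.
\item $\fa\otimes(H^k\boxtimes\pi^*N)$ is globally generated. Indeed, the kernel $\mathcal{K}$ of $H^0(H^k)\otimes\cO\to E_{k,H^k}$ generates $\fa\otimes (H^k\boxtimes\cO)$, and $\mathcal{K}\otimes N$ is a quotient of $\wedge^{k+1}H^0(H^k)\otimes\cO$.
\end{itemize}

\begin{prop}\label{prop:van}
For $\ell\geq1$, the bundle $G_{k,\ell}$ has no higher cohomology, and $H^0(G_{k,\ell})$ lies in the image of $S^\ell V\to H^0(S^\ell E_k)$.
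\end{prop}

\begin{proof}
We may assume $\ell\geq k$. In additive notation, $K_B+Z\sim\pi^*(T_{\omega_X}+(n-1)\delta)$, and $(*_k)$ gives $A_k\sim T_{\omega_X}+(n-1)\delta+(n+1)N+T_{L'}$. Therefore
\[
(\ell\Theta-Z)-K_B-(1-\varepsilon)Z-n\pi^*N\sim_{\mathbb{Q}}(\ell-k+k\varepsilon)\Theta+\pi^*(N-\varepsilon A_k+T_{L'}).
\]
This class is ample for small $\varepsilon>0$, since $\Theta$ is nef and $\pi$-ample. It stays ample after adding $n\pi^*N$, and $(1-\varepsilon)Z$ has trivial multiplier ideal by Lemma \ref{lem:lc}. So Nadel vanishing on $B$ gives $H^i(G_{k,\ell})=H^i(B,\cO(\ell\Theta-Z))=0$ for $i>0$.

The class $L-K_X-nkH$ is ample as well. Hence Nadel vanishing on $X\times B$ and Lemma \ref{lem:mult} give
\[
H^1\big(X\times B,\ \fa\otimes(L\boxtimes\cO(\ell\Theta-Z))\big)=0.
\]
Thus the restriction map $V\otimes H^0(G_{k,\ell})\to H^0(E_k\otimes G_{k,\ell})$ is surjective. The multiplication $E_k\otimes G_{k,\ell}\to G_{k,\ell+1}$ is a split surjection, so $H^0(G_{k,\ell+1})=V\cdot H^0(G_{k,\ell})$. This reduces the second assertion to the case $\ell=k$.

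Let $s$ be a section of $G_{k,k}=T_L(-2\delta)$. Its product with the discriminant of $\cA_k$ is a section of $T_L$, given by a symmetric tensor $f\in V^{\otimes k}$ that vanishes on the diagonals of $X^k$. At a reduced scheme $\{x_1,\dots,x_k\}$, the image of $f$ in $S^kE_k$ is the sum of the images of all the values $f(x_{i_1},\dots,x_{i_k})$. Only permutations contribute, so the sum is $k!\,f(x_1,\dots,x_k)$. In the basis of idempotents the discriminant is $1$ and $D$ is the product of the coordinates, so this sum equals $k!\,Ds$. Hence $Ds$ is the image of $f/k!$.
\end{proof}

\begin{cor}\label{cor:sections}
For $\ell\geq1$, the map $S^\ell V\to H^0(S^\ell E_k)$ is surjective, and
\[
H^0(\cO_{\sigma_k}(\ell))=H^0(S^\ell E_k)\cong\bigoplus_{j=1}^kH^0(G_{j,\ell}),\qquad P_{\sigma_k}(\ell)=\sum_{j=1}^k\chi(G_{j,\ell}).
\]
\end{cor}

\begin{proof}
For $k\geq 2$, Lemma \ref{lem:lc} and \eqref{eq:kunneth} give an exact sequence
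\[
0\lra H^0(G_{k,\ell})\lra H^0(S^\ell E_k)\lra H^0(S^\ell E_{k-1}).
\]
By Proposition \ref{prop:van} and induction on $k$, the space $S^\ell V$ surjects onto the last term, and hence onto the middle one. This surjection factors through the subspace $H^0(\cO_{\sigma_k}(\ell))\subseteq H^0(B,\cO(\ell\Theta))=H^0(S^\ell E_k)$, which proves the first formula. Finally, $h^0(G_{j,\ell})=\chi(G_{j,\ell})=\chi(B^j,\cO(\ell\Theta-Z))$ for all $\ell\geq1$, all three being zero when $\ell<j$. The last expression is a polynomial in $\ell$, so the Hilbert function of $\sigma_k$ equals its Hilbert polynomial for $\ell\geq1$.
\end{proof}

\begin{prop}\label{prop:seq}
For $\ell\geq1$ we have $R^j\rho_*\tau^*G_{2,\ell}=0$ for $j>0$, and there is an exact sequence
\[
0\lra\rho_*\tau^*G_{2,\ell}\overset{\iota}{\lra}S^\ell E_3/G_{3,\ell}\lra E_{3,L^\ell}\lra0
\]
in which $r\circ\iota$ is induced by the inclusion $G_{2,\ell}\subseteq S^\ell E_2$.
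\end{prop}

\begin{proof}
The case $\ell=1$ is trivial, so let $\ell\geq2$. Let $I_\ell$ be the kernel of the multiplication map $S^\ell E_3\to E_{3,L^\ell}$, which is surjective. By \eqref{eq:two} and Lemma \ref{lem:lc}, $r$ induces an injection $I_\ell/G_{3,\ell}\to\rho_*\tau^*G_{2,\ell}$. We show that it is surjective; its inverse then defines $\iota$.

Work locally over $X^{[3]}$, so that $\tau^*G_{2,\ell}=\cO(2)\otimes\tau^*S^{\ell-2}\cA_2$. The quadrics $\varphi(1)\varphi(fg)-\varphi(f)\varphi(g)$ define a map $S^2U\to I_2$. The restriction $r$ sends such a quadric to $\bar f\bar gD_2$, where bars denote images in $\cO(1)$. So it is enough that the natural map
\[
S^2U\otimes S^{\ell-2}\cA_3\lra\rho_*\big(\cO(2)\otimes\tau^*S^{\ell-2}\cA_2\big)
\]
be surjective. Filter both symmetric powers using the subbundles $\cO\subseteq\cA_3$ and $\cO\subseteq\cA_2$. On graded pieces we get the maps $S^2U\otimes S^iU\to\rho_*\cO(i+2)$ for $0\leq i\leq\ell-2$. Lemma \ref{lem:cubic}(1) now gives both the surjectivity and the vanishing of the higher direct images.
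\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Corollary \ref{cor:sections} identifies $H^0$. For $i\geq1$, Proposition \ref{prop:van} gives $H^i(S^\ell E_k)=H^i(S^\ell E_k/G_{k,\ell})$, and also $H^i(L^\ell)=0$. Moreover $E_{k,L^\ell}=R\rho_*\res^*L^\ell$, by definition for $k=2$ and by Lemma \ref{lem:cubic}(3) for $k=3$. So \eqref{eq:kunneth} yields $H^i(E_{k,L^\ell})=H^i(\cO_{X^{[k-1]}})\otimes H^0(L^\ell)$. Together with \eqref{eq:two}, this proves $(1)$.

For $(2)$, take cohomology in Proposition \ref{prop:seq}. The first term has $i$-th cohomology $H^i(\cO_X)\otimes H^0(G_{2,\ell})$. By \eqref{eq:kunneth}, $r\circ\iota$ maps this space injectively to $H^i(X^{[2,3]},\tau^*S^\ell E_2)$. Hence $\iota$ is injective on cohomology in every degree, and for $i\geq 1$ we obtain
\[
0\lra H^i(\cO_X)\otimes H^0(G_{2,\ell})\lra H^i(S^\ell E_3)\lra H^i(\cO_{X^{[2]}})\otimes H^0(L^\ell)\lra0.
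\]
Split $H^i(\cO_X)$ off from $H^i(\cO_{X^{[2]}})$, and use $H^0(G_{2,\ell})\oplus H^0(L^\ell)\cong H^0(\cO_{\sigma_2}(\ell))$.
\end{proof}

\section{Hilbert polynomials}\label{sec:hilb}

\noindent We now prove Theorem \ref{thm:main2}. Since $\deg P_{\sigma_k}\leq\dim B^k=kn+k-1$, its first formula is Lagrange interpolation. By Corollary \ref{cor:sections}, it remains to compute $\chi(G_{k,e})$ for $e=km+k-1$.

Let $\widetilde W\to W$ be the blow-up of a smooth projective variety along a smooth center $Y$ with conormal bundle $C$, and let $F$ be the exceptional divisor. The derived direct image of $\cO_F(-jF)$ is $S^jC$ for $j\geq0$. So for a vector bundle $\cF$ on $W$ and $d\geq0$,
\begin{equation}\label{eq:blowup}
\chi(\widetilde W,\cF(-dF))=\chi(W,\cF)-\sum_{j=0}^{d-1}\chi(Y,S^jC\otimes\cF).
\end{equation}

\subsection{The polynomial of $\sigma_2$}
On $X^{[1,2]}$ put $L(a,b,d):=\res^*L^a\otimes\tau^*L^b(-dF)$. By \eqref{eq:blowup} for the diagonal of $X^2$, its Euler characteristic is $\Phi_0(a,b,d)$. Let $g(e,b):=\chi(S^{e-2b}E_2\otimes A_2^b)$. Twisting \eqref{eq:two} by $A_2^b$ gives
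\[
g(e,b)-g(e,b+1)=\Phi_0(e-b,b,2b)\qquad\text{for } e>2b\geq0.
\]
Now $P_{\sigma_2}(e)=l(e)+g(e,1)$ for $e\geq 1$, and $g(2m+1,m+1)=0$. Summing over $1\leq b\leq m$ proves Theorem \ref{thm:main2}(1). The case $b=0$ reads $g(e,0)=P_{\sigma_2}(e)+\Gamma\,l(e)$, because $l(0)=1+\Gamma$. Summing from $0$ instead, we find
\begin{equation}\label{eq:psi}
g(e,b)=\Psi(e,b)\qquad\text{for } e\geq2b\geq2.
\end{equation}

\subsection{The polynomial of $\sigma_3$}
Let $e=3m+2$. For $1\leq i\leq m$, twist Proposition \ref{prop:seq} with $\ell=e-3i$ by $A_3^i$. This gives
\[
\chi(S^{e-3i}E_3\otimes A_3^i)-\chi(S^{e-3i-3}E_3\otimes A_3^{i+1})=\chi(X^{[2,3]},\cF_i(-2iF)),
\]
where
\[
\cF_i:=\big(L^i\boxtimes(S^{3m-3i}E_2\otimes A_2^{i+1})\big)\oplus\big(L^{e-2i}\boxtimes A_2^i\big)\quad\text{on } X\times X^{[2]}.
\]
The left sides add up to $\chi(G_{3,e})$. Let $C$ be the conormal bundle of $\cZ_2=X^{[1,2]}$ in $X\times X^{[2]}$. By \eqref{eq:blowup},
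\[
P_{\sigma_3}(e)-P_{\sigma_2}(e)=\sum_{i=1}^m\Big(\chi(\cF_i)-\sum_{j=0}^{2i-1}\chi(\cZ_2,S^jC\otimes\cF_i)\Big).
\]
Here $\chi(\cF_i)=\Psi(e-i,i+1)\,l(i)+\Psi(2i,i)\,l(e-2i)$ by \eqref{eq:psi}. Applying the involution of $X^{[1,2]}$ to \eqref{eq:nested} shows that $\rho^*E_2$ is an extension of $L(1,0,0)$ by $L(0,1,1)$, and $\rho^*A_2=L(1,1,2)$. So $\cF_i|_{\cZ_2}$ has a filtration with quotients
\[
L(e-i,i,2i)\qquad\text{and}\qquad L(e-i-h-1,\,h+i+1,\,h+2i+2)\quad(0\leq h\leq3m-3i).
\]
The following lemma therefore completes the proof of Theorem \ref{thm:main2}(2).

\begin{lem}
For $j,d\geq0$, we have $\chi(S^jC\otimes L(a,b,d))=\Phi_j(a,b,d)$.
\end{lem}

\begin{proof}
Let $\theta:=[\cO(-F)]$ in the Grothendieck ring of $X^{[1,2]}$. The double cover $\rho$ has relative cotangent sheaf $\cO_F(-F)$, of class $\theta-\theta^2$. So the conormal sequence gives $[C]=[\res^*\Omega_X]-\theta+\theta^2$. The generating series of symmetric powers turns sums into products, and
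\[
\frac{1-\theta t}{1-\theta^2t}=1-(1-\theta)\sum_{p\geq1}\theta^{2p-1}t^p.
\]
Since $1-\theta=[\cO_F]$, we get
\[
[S^jC]=[\res^*S^j\Omega_X]-\sum_{p=1}^j\big[\res^*S^{j-p}\Omega_X\otimes\cO_F(-(2p-1)F)\big].
\]
Twist by $L(a,b,d)$ and take Euler characteristics. By \eqref{eq:blowup}, the first term contributes $s_1(j,a)l(b)-\sum_{q=0}^{d-1}s_2(j,q,a+b)$. Pushed down to the diagonal, the $p$-th term of the sum contributes $s_2(j-p,d+2p-1,a+b)$.
\end{proof}

\end{document}
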